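\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{bthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\La}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\kl}{[\![}
\newcommand{\kr}{]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Auslander regularity of Iwasawa algebras]{Auslander regularity of
Iwasawa algebras by induction on central elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
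Venjakob proved that the Iwasawa algebra of a compact $p$-adic analytic
group $G$ without $p$-torsion is Auslander regular. We give a short proof of
this theorem. The Rees ring attached to a small open subgroup of $G$ is
reduced to $\fp$ by dividing out $\dim(G)+2$ central elements in succession,
and one elementary argument carries the Auslander condition back through
each of these steps. The proof needs no spectral sequences, no good
filtrations, no theory of commutative regular rings and no theory of
$p$-valued groups. As in earlier proofs, theorems of Serre and Brumer
transfer the finiteness of the global dimension from the subgroup to $G$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be any prime and $G$ a compact $p$-adic analytic group of dimension
$d$. In non-commutative Iwasawa theory one measures the size of a module $M$
over the completed group algebra
\[
\La(G)=\zp\kl G\kr
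\]
by the first degree in which $\Ext^i_{\La(G)}(M,\La(G))$ is non-zero. That
this gives a workable notion of codimension, and hence of pseudo-null module,
is a consequence of the following theorem of Venjakob
\cite[Theorem 3.26]{ven}.

\begin{bthm}[Theorem \ref{main}]
If $G$ has no element of order $p$, then $\La(G)$ is Auslander regular.
\end{bthm}

The original proof and the later treatments by Ardakov and Brown
\cite{ab-survey,ab} pass to an open subgroup $H$ and then combine three
results. By Lazard \cite{la}, the graded ring $\gr\La(H)$ is a polynomial
ring. By the theory of commutative Gorenstein rings \cite{bass}, a polynomial
ring satisfies the Auslander condition. Finally, a theorem of Bj\"ork
\cite{bj}, or its version for Zariskian filtrations \cite[III.2.2.5]{lvo},
lifts the condition to $\La(H)$. This last step requires good filtrations,
filtered resolutions and a comparison of $\gr\Ext$ with the $\Ext$-groups of
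the associated graded module. One may ask:
\begin{quote}
Can the Auslander condition for $\La(G)$ be obtained from long exact
sequences and Nakayama's lemma?
\end{quote}

We show that it can. The second and third of the above results are both
replaced by one statement about graded rings and graded modules.

\begin{bthm}[Theorem \ref{step}]
Let $t$ be a homogeneous central non-zero-divisor of a Noetherian graded ring
$A$, and suppose that Nakayama's lemma holds for $t$. If $A/tA$ satisfies the
Auslander condition, then so does $A$.
\end{bthm}

We apply it $d+2$ times. Starting from the field $\fp$, where there is nothing
to prove, $d+1$ steps lead to $\gr\La(H)$ and one more leads to the Rees ring
of $\La(H)$. Setting $t=1$ then gives $\La(H)$. The case of Lazard's result
that we need is deduced directly from the definition of an analytic group.
Apart from textbook algebra, the only results quoted without proof are those
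of Serre and Brumer in Theorem \ref{quoted}. They are also used in \cite{ven}
and \cite{ab}, and they play no part in the proof of the Auslander condition.

Let us say what is borrowed. Statements like Theorem \ref{step} are due to
Levasseur \cite[Theorem 3.6]{lev} and to Li and Van Oystaeyen
\cite{lvo92,lvo}. The closest work is that of Zhou, Shen and Lu \cite{zsl},
who compare the graded rings $A$, $A/tA$ and $A[t^{-1}]$. The proofs of such
statements known to us rest on the lifting theorem for filtered rings or on a
spectral sequence, so that quoting them would save nothing. Our contribution
is the direct proof by means of Lemma \ref{key}, and the observation that with
it both the lifting theorem and the commutative theory become superfluous.
The idea of playing multiplication by $t$ on $\Ext$ against Nakayama's lemma
is classical; in \cite{zhang} it is combined with a dimension function to
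verify the Auslander condition. The use of Rees rings in this subject goes
back to \cite{ek,lvo92}, and our final passage from $H$ to $G$ is the one in
\cite{ven}.

\section{Basic notions}

\subsection{Preliminaries}

Noetherian means left and right Noetherian. Modules over Noetherian rings are
\emph{finitely generated}. They may be left or right modules, and we write out
each argument for one side only. Graded means $\mathbb{Z}$-graded.
\emph{Over a graded ring all modules, submodules and maps are graded}, free
modules have homogeneous bases, and the Noetherian property and the definition
below are understood accordingly. Shifts of degree are irrelevant for us and
are suppressed.

For a module $M$ over a Noetherian ring $A$ we put
\[
\E^i(M)=\E^i_A(M)=\Ext^i_A(M,A).
\]
This is a finitely generated $A$-module on the other side, and it is zero for
$i<0$.

\begin{defn}
Let $\cC^i$ be the class of $A$-modules $X$ such that $\E^j(N)=0$ for all
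submodules $N\subseteq X$ and all $j<i$. A module $M$ satisfies the
\emph{Auslander condition} if $\E^i(M)\in\cC^i$ for all $i$, and $A$ satisfies
it if all left and all right modules do. Such a ring is \emph{Auslander
regular} if its global dimension is finite, and \emph{Auslander-Gorenstein} if
its injective dimension is finite on both sides.
\end{defn}

The following is well known.

\begin{lem}\label{serre}
The class $\cC^i$ is closed under submodules, quotients and extensions. The
class of modules satisfying the Auslander condition is closed under
extensions.
\end{lem}

\begin{proof}
The case of submodules is clear. If $K\subseteq L\subseteq X$ with
$X\in\cC^i$, then the exact sequence $\E^{j-1}(K)\to\E^j(L/K)\to\E^j(L)$ gives
$\E^j(L/K)=0$ for $j<i$. This settles quotients. A submodule of an extension
of $X''$ by $X'$ is an extension of a submodule of $X''$ by a submodule of
$X'$, so the long exact sequence settles extensions. Consequently $\cC^i$
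contains the middle term of any exact sequence
$\E^i(M'')\to\E^i(M)\to\E^i(M')$ whose outer terms it contains, which is the
last assertion.
\end{proof}

For a profinite group $G$ the ring $\La(G)=\varprojlim\zp[G/U]$, with $U$ open
and normal, is compact. If $H$ is a pro-$p$-group and $\m$ is the kernel of the
augmentation $\La(H)\to\fp$, then $\m$ has nilpotent image in each ring
$(\mathbb{Z}/p^r)[H/U]$, so the powers $\m^k$ tend to zero. Hence $1+\m$
consists of units, and
\begin{equation}\label{closed}
C=\bigcap_k\,(C+\m^k)\quad\text{for every closed additive subgroup }
C\subseteq\La(H).
\end{equation}

The next theorem is needed only in the last lines of the proof of Theorem
\ref{main}. We write $\cd_p$ for the $p$-cohomological dimension.

\begin{thm}\label{quoted}
Let $G$ be a profinite group.
\begin{enumerate}
\item[(i)] \textup{(Serre \cite{se})} If $G$ has no element of order $p$, then
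$\cd_p(G)=\cd_p(H)$ for every open subgroup $H$.
\item[(ii)] \textup{(Brumer \cite[\S4]{br})} The category of compact
$\La(G)$-modules has global dimension $\cd_p(G)+1$, and in it $\zp$ has
projective dimension $\cd_p(G)$.
\end{enumerate}
\end{thm}

If $\La(G)$ is Noetherian, then finitely generated modules are compact and the
homomorphisms between them are continuous. Their projective dimensions are
therefore the same in the abstract and in the compact sense, so the global
dimension of the abstract ring $\La(G)$ is at most $\cd_p(G)+1$.

\subsection{Coordinates on a $p$-adic Lie group}

We use a standard subgroup in the sense of \cite[Part II, Ch.~IV]{se-lie}.

\begin{lem}\label{group}
A $p$-adic analytic group of dimension $d$ contains an open pro-$p$-subgroup
$H$ with elements $g_1,\dots,g_d$ such that
\[
\theta\colon\zp^d\to H,\qquad a\mapsto g_1^{a_1}\cdots g_d^{a_d},
\]
is a homeomorphism and all commutators of $H$ lie in $\theta(p^2\zp^d)$.
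\end{lem}

\begin{proof}
In a chart centred at the identity, the product is given near $0$ by a
convergent series $x+y+\sum_{\alpha,\beta\neq0}c_{\alpha\beta}x^\alpha y^\beta$.
Write $k=|\alpha|+|\beta|\geq2$. By convergence there is an $r\geq 0$ such that
all $p^{rk}c_{\alpha\beta}$ are integral. Dividing the coordinates by $p^s$
multiplies $c_{\alpha\beta}$ by $p^{s(k-1)}$, which makes it divisible by $p^k$
once $s\geq2r+2$. For large $s$ we thus identify an open neighbourhood $H$ of
the identity with $\zp^d$ in such a way that the product is
\[
x*y=x+y+p^2F(x,y),
\]
where $F$ has integral coefficients and $F(x,0)=F(0,y)=0$. The contraction
$y\mapsto-x-p^2F(x,y)$ has a fixed point, which is inverse to $x$, so $H$ is a
subgroup. Reduction modulo $p^n$ is a homomorphism onto a group of order
$p^{nd}$, so $H$ is pro-$p$. Moreover,
\begin{equation}\label{law}
x*y\equiv y*x\equiv x+y\pmod{p^{n+2}}\qquad\text{if }y\in p^n\zp^d .
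\end{equation}

Let $g_1,\dots,g_d$ be the standard basis vectors. By \eqref{law} and
induction on $n$, the power $g_i^{p^n}$ is congruent to the vector $p^ng_i$
modulo $p^{n+1}$. By \eqref{law} it is also central modulo $p^{n+1}$, and
therefore
\[
\theta(a+p^nc)\equiv\theta(a)+p^nc\pmod{p^{n+1}}
\qquad(a,c\in\zp^d,\ n\geq0).
\]
So $\theta$ preserves distances. It induces an injective, hence bijective,
self-map of each $(\mathbb{Z}/p^n)^d$. Thus it is a homeomorphism, and it maps
$p^2\zp^d$ onto itself. This set contains all commutators, by \eqref{law} with
$n=0$.
\end{proof}

\section{Central elements}\label{central}

In this section $A$ is a Noetherian graded ring and $t\in A$ is a homogeneous
central non-zero-divisor for which Nakayama's lemma holds:
\begin{equation}\label{nak}
tX=X\ \text{ implies }\ X=0\qquad\text{for every $A$-module }X.\tag{N}
\end{equation}
We put $B=A/tA$. The symbols $\E^i$ and $\cC^i$ without subscript refer to $A$.

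Let $X$ be an $A$-module. The kernels of the powers of $t$ on $X$ form an
ascending chain, which becomes stationary. Hence
\begin{equation}\label{inj}
t\text{ acts injectively on }t^kX\text{ for all large }k.
\end{equation}
If $t$ acts injectively on $X$ itself, then the long exact sequence of
$0\to X\xrightarrow{t}X\to X/tX\to0$ yields embeddings
\begin{equation}\label{emb}
\E^j(X)/t\E^j(X)\hookrightarrow\E^{j+1}(X/tX).
\end{equation}

The following lemma is the heart of the proof. It expresses that a hyperplane
section raises the codimension by at most one.

\begin{lem}\label{key}
If $X/tX\in\cC^{i+1}$, then $X\in\cC^i$.
\end{lem}

\begin{proof}
Each $t^kX/t^{k+1}X$ is a quotient of $X/tX$, so $X/t^kX\in\cC^{i+1}$ for all
$k$ by Lemma \ref{serre}. It follows that \emph{every subquotient $L/K$ of $X$
which is killed by a power of $t$ lies in $\cC^{i+1}$}. Indeed, for large $k$
it meets $t^k(X/K)$ trivially by \eqref{inj}, so it embeds in the quotient
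$X/(K+t^kX)$ of $X/t^kX$.

Now let $N\subseteq X$ and $j<i$. Choose $N'=t^kN$ on which $t$ acts
injectively. By what we have just shown, $N/N'$ and $N'/tN'$ lie in
$\cC^{i+1}$. Thus $\E^j(N/N')=0$ and $\E^{j+1}(N'/tN')=0$. The second equation
gives $\E^j(N')=0$ by \eqref{emb} and \eqref{nak}. Hence $\E^j(N)=0$.
\end{proof}

We also need the familiar change of rings formula of Rees.

\begin{lem}\label{rees}
For every $B$-module $Y$ and all $j$ there is an isomorphism of $B$-modules
$\E^{j+1}_A(Y)\cong\E^j_B(Y)$.
\end{lem}

\begin{proof}
We have $\E^0_A(Y)=0$, and $t$ kills $\E^1_A(Y)$. So the sequence of bimodules
$0\to A\xrightarrow{t}A\to B\to0$ gives a natural isomorphism
$\E^0_B(Y)=\Hom_A(Y,B)\cong\E^1_A(Y)$. The same sequence shows that
$\E_A^{j+1}(B)=0$ for $j>0$. Thus $(\E^{j+1}_A)_{j\geq0}$ and
$(\E^j_B)_{j\geq0}$ are $\delta$-functors on $B$-modules which agree for $j=0$
and vanish on free modules for $j>0$. They are therefore isomorphic.
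\end{proof}

\begin{thm}\label{step}
\begin{enumerate}
\item[(i)] If $B$ satisfies the Auslander condition, then so does $A$.
\item[(ii)] If every $B$-module has a free resolution of length at most $r$,
then every $A$-module has one of length at most $r+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $Y$ be an $A$-module killed by $t$. For
$N\subseteq\E^i_A(Y)\cong\E^{i-1}_B(Y)$ and $j<i$ we have
$\E^j_A(N)\cong\E^{j-1}_B(N)=0$. So $Y$ satisfies the Auslander condition over
$A$.

Next let $t$ act injectively on $M$. By \eqref{emb}, the module
$\E^i(M)/t\E^i(M)$ embeds in $\E^{i+1}(M/tM)$, which lies in $\cC^{i+1}$ by the
first case. Lemma \ref{key} gives $\E^i(M)\in\cC^i$.

For arbitrary $M$ and large $k$, each factor of the chain
$M\supseteq tM\supseteq\dots\supseteq t^kM\supseteq0$ is of one of these two
kinds by \eqref{inj}. Now apply Lemma \ref{serre}.

(ii) We claim that if $t$ acts injectively on $X$ and $X/tX$ has a free
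$B$-resolution of length at most $s$, then $X$ has a free $A$-resolution of
length at most $s$. Give the zero module length $-1$; then the case $s=-1$ is
\eqref{nak}. For $s\geq0$, lift the surjection $F/tF\to X/tX$ with which the
resolution begins to a map $F\to X$, where $F$ is free over $A$. The lift is
onto by \eqref{nak}. By the snake lemma its kernel $K$ satisfies
$K/tK\cong\ker(F/tF\to X/tX)$, so the induction hypothesis applies to $K$.
This proves the claim. Apply it to the kernel of a surjection from a free
module onto the given $A$-module.
\end{proof}

\section{Auslander regularity}

Let $G$ be a compact $p$-adic analytic group of dimension $d$. We fix $H$,
$g_1,\dots,g_d$ and $\theta$ as in Lemma \ref{group}, and write $\La=\La(H)$ and
$\m=\ker(\La\to\fp)$. We put $b_0=p$ and $b_i=g_i-1$ for $1\leq i\leq d$.

\subsection{The associated graded ring}

The next result is a special case of Lazard's \cite{la}. The argument is
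modelled on \cite[Ch.~7]{ddms}.

\begin{prop}\label{gr}
The ideals $\m^n$ are closed, and $\gr\La=\bigoplus_{n\geq0}\m^n/\m^{n+1}$ is
the polynomial ring $\fp[X_0,\dots,X_d]$ on the classes $X_i=b_i+\m^2$.
\end{prop}

\begin{proof}
As a compact $\zp$-module, a completed group algebra depends only on the
profinite space underlying the group. So $\theta$ extends to an isomorphism of
compact $\zp$-modules
\[
\Theta\colon\La(\zp^d)=\zp\kl T_1,\dots,T_d\kr\to\La,\qquad
\prod_i(1+T_i)^{a_i}\mapsto\theta(a).
\]
It takes $p^{\alpha_0}T_1^{\alpha_1}\cdots T_d^{\alpha_d}$ to the ordered
monomial $b_0^{\alpha_0}b_1^{\alpha_1}\cdots b_d^{\alpha_d}$. Let
$\n=(p,T_1,\dots,T_d)$. Then $L_n=\Theta(\n^n)$ is the closed span of the
ordered monomials of degree at least $n$, and $L_1=\m$. Finitely generated left
ideals are compact, hence closed, so $\m=\sum_i\La b_i$. Thus $\m^n$ is
generated as a left ideal by the words of length $n$ in the $b_i$. In
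particular it is closed and contains $L_n$.

For $i,j\geq1$ we have $b_ib_j-b_jb_i=g_jg_i(h-1)$, where $h$ is a commutator,
say $h=\theta(p^2a)$. The $p$-th power map sends $1+\n^k$ into $1+\n^{k+1}$ for
$k\geq1$, so $h-1\in L_3\subseteq\m^3$. Therefore the $X_i$ commute, and
$\m^n/\m^{n+1}$ is spanned by the ordered monomials of degree $n$. This gives
\[
\m^n=L_n+\m^{n+1}=L_n+\m^{n+2}=\cdots,
\]
whence $\m^n=L_n$ by \eqref{closed}. So $\m^n/\m^{n+1}$ has the same order as
$\n^n/\n^{n+1}$, and the ordered monomials of degree $n$ form a basis.
\end{proof}

\subsection{The Rees ring}

Put $\m^n=\La$ for $n\leq0$, let $t$ be a central indeterminate, and consider
the graded ring
\[
A=\bigoplus_{n\in\mathbb{Z}}A_n\subseteq\La[t,t^{-1}],\qquad A_n=\m^nt^{-n}.
\]
Then $A_0=\La$, the element $t\in A_{-1}$ is a central non-zero-divisor, and
\[
A/tA=\gr\La,\qquad A/(t-1)A=\La .
\]

\begin{lem}\label{noeth}
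The graded ring $A$ is Noetherian, and $t$ satisfies \eqref{nak}.
\end{lem}

\begin{proof}
Let $I$ be a graded left ideal, and let $J_k$ be the image of
$\{a\in A\mid t^ka\in I\}$ in the polynomial ring $A/tA$. By Hilbert's basis
theorem the ideals $J_0\subseteq J_1\subseteq\cdots$ are finitely generated and
constant from some index $r$ on. For each $k\leq r$ choose finitely many
homogeneous elements $t^ka\in I$ such that the classes of the $a$ generate
$J_k$. Let $I'$ be the left ideal generated by all the chosen elements. Then
\[
I\cap t^kA\subseteq I'+(I\cap t^{k+1}A)\qquad\text{for all }k\geq0,
\]
so $I\subseteq I'+t^kA$ for all $k$. If we identify $A_n$ with $\m^n$, this
reads $I_n\subseteq I'_n+\m^{n+k}$. But $I'_n$ is closed, being a continuous
image of a finite product of the compact groups $A_l$. So $I=I'$ by
\eqref{closed}.

Suppose that $tX=X\neq0$, and let $x_1,\dots,x_s$ be a minimal system of
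homogeneous generators of $X$. Then $x_1=\sum_k ta_kx_k$ with homogeneous $a_k$
and $ta_1\in tA_1=\m$. Since $1-ta_1$ is a unit, $x_1$ is redundant, a
contradiction.
\end{proof}

\begin{prop}\label{small}
The ring $\La$ is Noetherian and satisfies the Auslander condition. Every
$\La$-module has a free resolution of length at most $d+2$.
\end{prop}

\begin{proof}
Consider the $d+2$ surjections of Noetherian graded rings
\[
A\to\fp[X_0,\dots,X_d]\to\fp[X_1,\dots,X_d]\to\dots\to\fp[X_d]\to\fp,
\]
whose kernels are generated by $t,X_0,\dots,X_d$ in turn. Each of these
elements is a central non-zero-divisor satisfying \eqref{nak}. For $t$ this is
Lemma \ref{noeth}; for $X_i$, look at the lowest degree in which a module is
non-zero. Over $\fp$ all modules are free and the Auslander condition is
trivial. By Theorem \ref{step}, the graded ring $A$ satisfies the Auslander
condition, and its modules have free resolutions of length at most $d+2$.

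It remains to set $t=1$. To a graded $A$-module $X$ we attach the $\La$-module
$X^\flat=X/(t-1)X$. Since $t-1$ acts injectively on every graded module, this
functor is exact. It preserves free modules and commutes with forming their
duals, so
\[
\E^j_A(X)^\flat\cong\E^j_\La(X^\flat).
\]
Every element of $X^\flat$ is the image of a homogeneous element, because
multiplication by powers of $t$ moves the components of a representative into
a common degree. Hence every submodule of $X^\flat$ is $Y^\flat$ for some
graded submodule $Y\subseteq X$. Taking $X=A$, we see that $\La$ is Noetherian.

Any $\La$-module $M$ is of the form $X^\flat$, with $X=A\otimes_\La M$. So it
has a free resolution of length at most $d+2$. A submodule $N$ of
$\E^i_\La(M)$ equals $Y^\flat$ for some $Y\subseteq\E^i_A(X)$, and therefore
$\E^j_\La(N)\cong\E^j_A(Y)^\flat=0$ for $j<i$.
\end{proof}

\subsection{The ring $\La(G)$}

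We can now prove Venjakob's theorem. The argument also yields its extension to
groups with $p$-torsion \cite[Theorem J]{ab}.

\begin{thm}\label{main}
For every compact $p$-adic analytic group $G$ the ring $\La(G)$ is
Auslander-Gorenstein. If $G$ has no element of order $p$, then $\La(G)$ is
Auslander regular.
\end{thm}

\begin{proof}
Let $s_1,\dots,s_m$ represent the cosets $Hs$ in $G$. They form a basis of
$\La(G)$ as a left $\La$-module, and their inverses form a basis as a right
$\La$-module. In particular $\La(G)$ is Noetherian. Let
$\pi\colon\La(G)\to\La$ be the projection onto the summand belonging to the
trivial coset; it is a map of $\La$-bimodules. Composition with $\pi$ is a
natural $\La$-linear map
\[
\Hom_{\La(G)}(F,\La(G))\to\Hom_\La(F,\La).
\]
It is bijective for $F=\La(G)$, because $\pi(s_ks_l^{-1})=\delta_{kl}$, and
hence for all free $F$. A free $\La(G)$-resolution is also a free
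$\La$-resolution, so we obtain isomorphisms of $\La$-modules
\[
\E^i_{\La(G)}(M)\cong\E^i_\La(M)
\]
for all left or right $\La(G)$-modules $M$ (cf.\ \cite[Lemma 2.3]{ja}).

Thus a $\La(G)$-submodule $N$ of $\E^i_{\La(G)}(M)$ is a $\La$-submodule of
$\E^i_\La(M)$, and Proposition \ref{small} gives
$\E^j_{\La(G)}(N)\cong\E^j_\La(N)=0$ for $j<i$. This is the Auslander
condition. Moreover $\E^i_{\La(G)}(M)=0$ for all $M$ and all $i>d+2$, so
$\La(G)$ has finite injective dimension on both sides by Baer's criterion.

Finally, $\zp$ has a finite free $\La$-resolution by Proposition \ref{small}, so
$\cd_p(H)<\infty$ by Theorem \ref{quoted}(ii). If $G$ has no element of order
$p$, then $\cd_p(G)<\infty$ by Theorem \ref{quoted}(i), and $\La(G)$ has finite
global dimension by Theorem \ref{quoted}(ii).
\end{proof}

\begin{rem}
Bj\"ork's theory gives more than the Auslander condition: it also shows that a
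$\La$-module and its associated graded module have the same grade. That
equality is not part of Theorem \ref{main}, and we have neither used nor
proved it.
\end{rem}

\end{document}
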